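\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\T{\mathbb T}
\def\cO{\mathcal O}\def\cE{\mathcal E}\def\cR{\mathcal R}
\def\l{\lambda}\def\k{\kappa}
\DeclareMathOperator{\den}{den}\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\subjclass[2020]{33D52, 05E05, 20C08}
\title{Exact denominators of Macdonald and Koornwinder polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the least common denominator of the coefficients of every symmetric and nonsymmetric Macdonald polynomial in $n$ variables. The order of each pole is a number of hooks minus a maximal number of disjoint wheels. We obtain the corresponding formulas for Jack polynomials and for Koornwinder polynomials.
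\end{abstract}
\maketitle

\section*{Introduction}

The coefficients of the Macdonald polynomials $P_\l$, and of their nonsymmetric versions $E_\l$, are rational functions of $q$ and $t$. These polynomials meet representation theory mostly through specializations of the parameters, and every specialization raises the same first question: where are the poles?

Improving a result of Cherednik \cite{ch1}, Ion \cite[Theorem 2.15]{ion} cleared the denominators, for every root system, by a product $e_\l$ of binomials. This sufficed to identify the limits $q\to0,\infty$ with the two standard bases of a parabolic module, but he observed that $e_\l$ is larger than necessary. In type $A$ there are smaller factors: Macdonald's hook product $c_\l$ \cite[VI.8]{mac} and its nonsymmetric analogue, for which integrality was proved in \cite{knop,sahi1}. For a fixed number of variables these are not optimal either. The denominator of the principal specialization gives a lower bound, and this bound is not sharp.

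The unexplained cancellations matter. Feigin, Jimbo, Miwa and Mukhin \cite{fjmm} proved that $P_\l$ is regular at generic points of a suitable component of $q^{r-1}t^{k+1}=1$ when $\l_i-\l_{i+k}\ge r$ for all $i$, and that these polynomials span the ideal defined by the wheel condition. Kasatani \cite{kas} extended this to nonsymmetric polynomials, and Dunkl \cite{dunkl} related hook lengths to the coincidences of eigenvalues which make poles possible. The structure of the polynomial representation at such parameters is studied in \cite{ch2,eno}. We know of no earlier criterion for regularity which is both necessary and sufficient, and of no formula for the order of a pole.

The goal of this paper is to find all the poles, with their orders, for $GL_n$ and for the nonreduced root system. Fix $n\ge2$. For positive integers $a,b$ with greatest common divisor $g$, let $\Phi_{a,b}$ be the $g$-th cyclotomic polynomial evaluated at $q^{a/g}t^{b/g}$. It is irreducible, and it divides $1-q^it^j$ exactly when $(i,j)\in\Z(a,b)$. Let $\nu=(\nu_1\ge\dots\ge\nu_n)$ be a sequence of real numbers.

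A {\sl hook} of $\nu$ is a pair of positive integers $(r,l)$ such that $r+bl\le n+1$ and
$$\nu_r-\nu_{r+bl-1}\le al<\nu_r-\nu_{r+bl},$$
where the second inequality is omitted if $r+bl=n+1$. Let $h_{a,b}(\nu)$ be the number of hooks.

Let $\Gamma(\nu)$ be the directed graph on $\{1,\dots,n\}$ with an arrow $r\to s$ whenever $s=r+1+bl$ for some $l\in\Z$ and $\nu_r-\nu_s\ge al$. A {\sl wheel} is a directed cycle of length $b$. Let $w_{a,b}(\nu)$ be the maximal number of vertex-disjoint wheels, and set
$$\mathsf d(\nu):=\prod_{a,b\ge1}\Phi_{a,b}^{\,h_{a,b}(\nu)-w_{a,b}(\nu)}.$$

Koornwinder polynomials have four more parameters $u_1,\dots,u_4$. With $\alpha^2=u_1u_2u_3u_4/q$ and $\nu_{n+1}=0$, set
$$\mathsf c(\nu):=\prod_{1\le r\le s\le n}\ \prod_{\substack{k\in\Z\\ \nu_r+\nu_{s+1}\le k<\nu_r+\nu_s}}(1-q^kt^{2n-r-s}\alpha^2).$$
For $\l\in\Z^n$, let $\l^\flat$ and $\l^\sharp$ be the decreasing rearrangements of the numbers $\l_i-\frac in$ and $\bigl|\l_i+\frac{2n+1-2i}{4n}\bigr|$, respectively. Finally, $\den f$ denotes the least common denominator of the coefficients of $f$. It is a Laurent polynomial in the parameters with rational coefficients, defined up to a unit.

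\medskip\noindent{\bf Theorem.} {\it For the Macdonald polynomials in $n$ variables,
\begin{enumerate}
\item $\den E_\l=\mathsf d(\l^\flat)$ for any $\l\in\Z^n$;
\item $\den P_\l=\mathsf d(\l)$ for any partition $\l$ with at most $n$ parts.
\end{enumerate}
For the nonsymmetric and symmetric Koornwinder polynomials in $n$ variables,
\begin{enumerate}
\item[(3)] $\den E^K_\l=\mathsf d(\l^\sharp)\,\mathsf c(\l^\sharp)$ for any $\l\in\Z^n$;
\item[(4)] $\den K_\l=\mathsf d(\l)\,\mathsf c(\l)$ for any partition $\l$ with at most $n$ parts.
\end{enumerate}}
\medskip

For a partition, $h_{a,b}(\l)$ is the multiplicity of $\Phi_{a,b}$ in $c_{\l+(M^n)}$ for large $M$. Thus each wheel cancels one factor of the hook product, and there is no other cancellation. For example, take $\l=(4,3,2,0)$ and $(a,b)=(1,2)$. There are two hooks, and the only wheels are $\{1,2\}$ and $\{2,3\}$, so $P_\l$ has a simple pole at $qt^2=1$. Here $c_\l$ has a double zero, while $P_\l(1,t,t^2,t^3)$ has no pole.

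The paper is organized as follows. Section \ref{s1} contains the combinatorics, and Section \ref{s2} recalls the intertwiner recursion of Knop, Sahi and Cherednik. In Section \ref{s3} we show that, after completion along $\Phi_{a,b}$, the lattice of pole-free polynomials is graded; this bounds the poles from above. In Section \ref{s4} we use equivariant cohomology of spaces of matrices to bound them from below. The bounds agree, which proves (1) and (2), and their analogue for Jack polynomials, in Section \ref{s5}. Section \ref{s6} proves (3) and (4). Other root systems are not treated.

Two of our tools are borrowed. The homogeneous intertwiners of Section \ref{s3} are those of quiver Hecke algebras \cite{kl,bk}, and their realization by operations in equivariant cohomology comes from \cite{vv}. For double affine Hecke algebras this geometry goes back to \cite{vas}; see also \cite{oy}.

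\section{Preliminaries}\label{s1}

\subsection{Hooks and wheels}
Fix $a,b\ge1$, drop them from the notation $h_{a,b}$, $w_{a,b}$, and put $N:=\lfloor n/b\rfloor$. The {\sl color} of a vertex $r$ of $\Gamma(\nu)$ is its class modulo $b$, and its {\sl height} is $\hgt(r):=-\nu_r-ar/b$. The definition of the arrows becomes
\begin{equation}\label{arrow}
r\to s\iff s\equiv r+1\ (\mathrm{mod}\ b)\quad\text{and}\quad\hgt(s)\ge\hgt(r)-a/b.
\end{equation}
A wheel has one vertex of each color, so $w(\nu)\le N$.

\begin{Lm}\label{uncross}
If $k$ vertices of $\Gamma(\nu)$ are covered by disjoint directed cycles, then they are covered by $k/b$ disjoint wheels.
\end{Lm}
\begin{proof}
Each color occurs $l=k/b$ times. Let $v_{c,1},\dots,v_{c,l}$ be the vertices of color $c$, in order of increasing height. The successors of $v_{c,j},\dots,v_{c,l}$ on the cycles are $l-j+1$ vertices of color $c+1$ and of height at least $\hgt(v_{c,j})-a/b$. Therefore $v_{c+1,j}$ satisfies the same bound, and $v_{c,j}\to v_{c+1,j}$. For each $j$ the vertices $v_{c,j}$ form a wheel.
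\end{proof}

\begin{Lm}\label{hw}
Every wheel contains the first coordinate of a hook. In particular, $h(\nu)\ge w(\nu)$.
\end{Lm}
\begin{proof}
Fix a wheel $C$. Call a vertex {\sl low} if its height is at most that of the vertex of $C$ with the same color. Let $s$ be the largest low vertex, and let $r\in C$ have the color of $s+1$. Since $r$ is low, $r\le s$, so $s=r+bl-1$ with $l\ge1$. The predecessor of $r$ in $C$ is at least as high as $s$. Hence $s\to r$ by \eqref{arrow}, that is, $\nu_r-\nu_s\le al$. If $s<n$, then $s+1$ is not low, so $\hgt(s+1)>\hgt(r)$, that is, $\nu_r-\nu_{s+1}>al$. Thus $(r,l)$ is a hook.
\end{proof}

If $b>n$ or $a\ge\nu_1-\nu_n$, then $h(\nu)=w(\nu)=N$. So $\mathsf d(\nu)$ is a polynomial.

\begin{Rem}\rm
The number $w(\nu)$ can be computed greedily. Choose a lowest vertex of each color. If these form a wheel, count it and remove it; by the proof of Lemma \ref{uncross} some maximal family contains it. Otherwise one of them has no incoming arrow and can be discarded. Repeat until some color is exhausted.
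\end{Rem}

\subsection{Two further lemmas}
Define
$$\Pi(\nu):=\prod_{r<s}\ \prod_{\substack{k\in\Z\\1\le k<\nu_r-\nu_s}}\frac{1-q^kt^{s-r+1}}{1-q^kt^{s-r}}.$$

\begin{Lm}\label{order}
The order of vanishing of $\Pi(\nu)$ along $\Phi_{a,b}$ is $N-h(\nu)$.
\end{Lm}
\begin{proof}
Consider the pairs $(r,l)$ of positive integers with $r+bl\le n+1$. Let $A$ be the set of those with $\nu_r-\nu_{r+bl-1}>al$. Let $B\supset A$ be the set of those with $r+bl=n+1$ or $\nu_r-\nu_{r+bl}>al$. Then $|A|$ numerators vanish, $|B|-N$ denominators vanish, and $B\setminus A$ is the set of hooks.
\end{proof}

\begin{Lm}\label{perturb}
Let $\l$ be a partition with at most $n$ parts.
\begin{enumerate}
\item If $\nu_r=\l_r+\delta_r$ with $|\delta_r-\delta_s|<1$ for all $r,s$, then $\Gamma(\nu)\subset\Gamma(\l)$.
\item There is a permutation $(i_1,\dots,i_n)$ of $(1,\dots,n)$ such that, for $0<\epsilon\le1/n$, the sequence $\nu_r=\l_r-\epsilon i_r$ is decreasing and $\Gamma(\nu)=\Gamma(\l)$.
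\end{enumerate}
\end{Lm}
\begin{proof}
Part (1) holds because $\l_r-\l_s-al$ is an integer. For (2), call an arrow of $\Gamma(\l)$ {\sl tight} if $\l_r-\l_s=al$. A tight arrow lowers the height by $a/b$, so the tight arrows form no cycle. Choose the permutation so that $i_r<i_s$ for every tight arrow $r\to s$. Then all arrows survive in $\Gamma(\nu)$. If $\l_r=\l_{r+1}$, the arrow $r\to r+1$ is tight, so $\nu$ is decreasing.
\end{proof}

\section{Nonsymmetric Macdonald polynomials}\label{s2}

\subsection{Conventions}
Let $\Lambda=\Q[q^{\pm1},t^{\pm1}]$. The operators
$$T_i=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(s_i-1)\quad(1\le i<n),\qquad \pi=t^{1-n}T_{n-1}\cdots T_1x_1$$
are automorphisms of $\Lambda[x_1^{\pm1},\dots,x_n^{\pm1}]$. We have $(T_i-t)(T_i+1)=0$ and $T_ix_iT_i=tx_{i+1}$. Hence the $T_i$ and $\pi^{\pm1}$ generate a $\Lambda$-algebra containing multiplication by each $x_j^{\pm1}$.

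For $\l\in\Z^n$ let $r_\l(i)$ be the position of $\l_i-i/n$ in $\l^\flat$. Put $\bar\l_i=q^{\l_i}t^{1-r_\l(i)}$ and $\pi\l=(\l_2,\dots,\l_n,\l_1+1)$. We use the following standard facts \cite{knop,sahi1,bf}, in the conventions collected in \cite[Section 2]{lap}. Up to inverting variables and parameters, they agree with those of \cite{ion}.
\begin{enumerate}
\item[(E1)] $E_\l=x^\l+\text{lower terms}$, for a partial order $\prec$ in which each weight has finitely many predecessors.
\item[(E2)] The Cherednik operators $Y_1,\dots,Y_n$ preserve $\Lambda[x^{\pm1}]$, and $Y_iE_\l=\bar\l_iE_\l$.
\item[(E3)] $\pi E_\l$ is a power of $t$ times $E_{\pi\l}$. With $z=\bar\l_{i+1}/\bar\l_i$,
$$T_iE_\l=\frac{t-1}{1-z}E_\l+\beta E_{s_i\l}$$
for a scalar $\beta$, which is $t$ if $\l_i<\l_{i+1}$ and $0$ if $\l_i=\l_{i+1}$.
\item[(E4)] For a partition $\l$, the span of the $E_\mu$, $\mu\in S_n\l$, contains a unique line on which all $T_i$ act by $t$. It is spanned by $P_\l=\sum_\mu a_\mu E_\mu$, where $a_\l=1$.
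\end{enumerate}

\subsection{The evaluation}
Let $\ev f=f(1,t,\dots,t^{n-1})$. Then $\ev\circ T_i=t\ev$ and $\ev\circ\pi=\ev$. Set
$$c_i(\l)=\frac{1-t\bar\l_{i+1}/\bar\l_i}{1-\bar\l_{i+1}/\bar\l_i}.$$

\begin{Lm}\label{eval}
Up to a power of $t$, we have $\ev E_\l=\Pi(\l^\flat)$. Every irreducible factor of $\den E_\l$ or $\den P_\l$ is one of the $\Phi_{a,b}$.
\end{Lm}
\begin{proof}
Every weight is reached from $0$ by the maps $\pi^{\pm1}$ and by steps $\l\mapsto s_i\l$ with $\l_i<\l_{i+1}$. The map $\pi$ adds $1/n$ to all entries of $\nu=\l^\flat$ and creates no denominator.

In a step of the second kind put $r=r_\l(i+1)$, $s=r_\l(i)$ and $k=\l_{i+1}-\l_i$. Then $r<s$ and $z=q^kt^{s-r}$. The difference $\nu_r-\nu_s$ moves from $k-\frac1n$ to $k+\frac1n$, and no other such difference passes an integer. By (E3), $t\ev E_{s_i\l}=c_i(\l)\ev E_\l$, and the only new denominator is $1-z$. This proves the claims about $E_\l$.

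The equation $T_iP_\l=tP_\l$ gives $ta_\mu=c_i(s_i\mu)a_{s_i\mu}$ when $\mu_i<\mu_{i+1}$. So the $a_\mu$ have denominators of the same kind.
\end{proof}

Put $\cE_\l:=E_\l/\ev E_\l$. Applying $\ev$ to (E3) determines the scalars in this normalization:
\begin{equation}\label{action}
\pi\cE_\l=\cE_{\pi\l},\qquad T_i\cE_\l=t\cE_\l+c_i(\l)(\cE_{s_i\l}-\cE_\l).
\end{equation}
We also need Macdonald's formula \cite[VI, (6.11)]{mac}: $\ev P_\l$ is the product of $\Pi(\l)$ and a nonzero rational function of $t$ alone.

\section{The lattice of regular polynomials}\label{s3}

\subsection{Blocks}
Fix $a,b\ge1$. Let $F$ be an algebraic closure of $\Q(q)$, and let $t_0\in F$ be a root of $\Phi_{a,b}$. Then $t_0$ is transcendental over $\Q$, and
\begin{equation}\label{relation}
q^it_0^j=1\iff(i,j)\in\Z(a,b).
\end{equation}
The substitution $t=t_0e^\k$ embeds $\Q(q,t)$ in $F((\k))$, and the $\k$-adic valuation restricts to the order along $\Phi_{a,b}$. Put
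$$\cO=F[[\k]],\qquad \cR=F((\k))[x^{\pm1}],\qquad L=\cO[x^{\pm1}]\subset\cR.$$
Our task is to find the least $d$ for which $\k^d\cE_\l\in L$.

Extend $\bar\l$ to a sequence indexed by $\Z$ by $\bar\l_{j+n}=q\bar\l_j$. If $\nu=\l^\flat$, then
\begin{equation}\label{position}
\bar\l_{-n\nu_r}=t^{1-r}\qquad(1\le r\le n).
\end{equation}
Write $\bar\l_j=\eta_je^{y_j(\l)}$ with $\eta_j\in F$. Thus $y_j(\l)=(1-r)\k$ if $j\equiv-n\nu_r \pmod n$. The weights with a given sequence $\eta$ form a {\sl block}, which we also denote by $\eta$. A block has at most $n!$ elements.

Let $\cR_\eta$ be the span of the $\cE_\l$, $\l\in\eta$. Let $f\mapsto f_\eta$ be the projection onto it, and put $L_\eta=L\cap\cR_\eta$, a finitely generated $\cO$-module. We regard $y_j$ as the operator which multiplies $\cE_\l$ by $y_j(\l)$.

The projections preserve $L$. Indeed, on the span of finitely many $\cE_\l$ the operators $Y_j$ generate a finite $\cO$-algebra. Since $\cO$ is complete, this is a product of local rings, and its primitive idempotents are the block projections. Moreover $Y_j/\eta_j-1$ is topologically nilpotent on $L_\eta$. So $y_j=\log(Y_j/\eta_j)$, and every power series in $y_1,\dots,y_n,\k$, preserves $L_\eta$.

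\subsection{Homogeneous generators}
Let $\sigma_i\cE_\l=\cE_{s_i\l}$. Define $\psi_i$ on $\cR_\eta$ by
$$\psi_i=\begin{cases}(\sigma_i-1)(y_i-y_{i+1})^{-1}&\text{if }\eta_{i+1}=\eta_i,\\
\sigma_i\,(y_{i+1}-y_i+\k)&\text{if }\eta_{i+1}=t_0^{-1}\eta_i,\\
\sigma_i&\text{otherwise.}\end{cases}$$
If $\l_i\ne\l_{i+1}$, then $\overline{s_i\l}=s_i\bar\l$. If $\l_i=\l_{i+1}$, we are in the second case and $\psi_i\cE_\l=0$. Hence $\psi_i$ maps $\cR_\eta$ to $\cR_{s_i\eta}$; the latter is zero if $s_i\eta$ is not a block.

\begin{Lm}\label{generate}
$L$ is the smallest $\cO$-submodule of $\cR$ which contains $1=\cE_0$ and is stable under the block projections and the operators $y_j$, $\psi_i$, $\pi^{\pm1}$.
\end{Lm}
\begin{proof}
In the three cases above, the function $c_i$ on $\eta$ is an invertible power series in $y,\k$ multiplied by $(y_i-y_{i+1})^{-1}$, by $y_{i+1}-y_i+\k$, and by $1$, respectively. By \eqref{action}, on $\cR_\eta$ we have
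$$T_i=\psi_i\,g+g'$$
with power series $g,g'$, where $g$ is invertible. Therefore $\psi_i$ preserves $L$.

Conversely, let $M$ be a submodule as in the statement. Replacing it by $M\cap L$, we may assume $M\subset L$. Each $M\cap L_\eta$ is closed in $L_\eta$, so it is stable under power series in $y,\k$. Then $M$ is stable under the $T_i$, hence under multiplication by the $x_j^{\pm1}$, and $M=L$.
\end{proof}

\begin{Prop}\label{upper}
Suppose that $\ev E_\mu$ has valuation at most $d$ for every $\mu$ in the block of $\l$. Then $\k^d\cE_\l\in L$.
\end{Prop}
\begin{proof}
Call an element of $\cR$ {\sl homogeneous of degree $j$} if it lies in $\k^j\sum_\mu F\cE_\mu$. On each block, the operators in Lemma \ref{generate} take homogeneous elements to homogeneous elements. So each $L_\eta$ is spanned over $\cO$ by homogeneous elements. It follows that the homogeneous components of an element of $L_\eta$ belong to $L_\eta$.

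Let $\eta$ be the block of $\l$. For $\mu\in\eta$ let $d_\mu\le d$ be the valuation of $\ev E_\mu$. By (E1),
$$(x^\mu)_\eta=(\ev E_\mu)\cE_\mu+\text{a combination of the }\cE_{\mu'}\text{ with }\mu'\in\eta,\ \mu'\prec\mu .$$
This is an element of $L_\eta$. Its component of degree $d_\mu$ is $\k^{d_\mu}f_\mu$, where $f_\mu$ is an $F$-combination of the same elements with nonzero coefficient of $\cE_\mu$. By triangularity, $\cE_\l$ is an $F$-combination of the $f_\mu$, and each $\k^df_\mu$ lies in $L$.
\end{proof}

\section{The evaluation on a block}\label{s4}

\subsection{The graph of a block}
Let $\Gamma_\eta$ be the directed graph on $\Z/n$ which has an arrow from the class of $j$ to the class of $j'$ whenever
$$j<j'\quad\text{and}\quad\eta_{j'}=t_0^{-1}\eta_j.$$
For a given $j$, each class contains at most one $j'$ with $\eta_{j'}=t_0^{-1}\eta_j$.

\begin{Lm}\label{graph}
If $\l\in\eta$, then $\Gamma(\l^\flat)\cong\Gamma_\eta$. In particular, $w(\l^\flat)$ depends only on the block of $\l$.
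\end{Lm}
\begin{proof}
Let $\nu=\l^\flat$ and send $r$ to the class of $j=-n\nu_r$. Take $j'=-n\nu_s+nk$. By \eqref{relation} and \eqref{position}, $\eta_{j'}=t_0^{-1}\eta_j$ if and only if $s=r+1+bl$ and $k=-al$ for some integer $l$. In that case $j'\ne j$, and $j<j'$ if and only if $\nu_r-\nu_s\ge al$.
\end{proof}

We write $w(\eta)$ for this number.

\subsection{Ideals}
Fix an integer $m$ with $0\le m\le N$. The torus $\T=(\C^*)^n\times\C^*$ acts on complex $n\times n$ matrices by conjugation and scaling. We identify the equivariant cohomology of a point, with coefficients in $F$, with
$$S=F[y_1,\dots,y_n,\k],$$
in such a way that the matrix unit $e_{j\to j'}$ (in column $j$ and row $j'$) has weight $y_{j'}-y_j+\k$. Let
$$Z=\{\gamma\mid\det(1-\tau\gamma)\text{ has degree at most }bm\text{ in }\tau\}.$$
This set is closed, and invariant under scaling and under conjugation by $GL_n$. For a $\T$-stable linear space of matrices $V$, define the ideal
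$$I(V)=\ker\bigl(S=H^*_\T(V)\longrightarrow H^*_\T(V\setminus Z)\bigr).$$
These ideals are compatible with permutations of the indices, and have the following properties.
\begin{enumerate}
\item[(I1)] If $V'\subset V$, then $I(V)\subset I(V')$, by restriction.
\item[(I2)] If $V'\subset V$ is a hyperplane and $V/V'$ has weight $\chi$, then $\chi I(V')\subset I(V)$. Indeed, the Gysin map is multiplication by $\chi$ on $S$, and it commutes with restriction to open subsets.
\item[(I3)] If $V$ is stable under conjugation by the subgroup $GL_2$ on the coordinates $i,i+1$, then $I(V)$ is stable under $p\mapsto(s_ip-p)/(y_i-y_{i+1})$. Indeed, up to sign this is push--pull along a $\mathbb P^1$-bundle, which is defined functorially for all spaces on which $\T\cdot GL_2$ acts.
\end{enumerate}
Let $V_\eta$ be the span of the matrix units corresponding to the arrows of $\Gamma_\eta$, and let $I_\eta=I(V_\eta)$. A polynomial $p\in S$ also acts on $\cR$, through the operators $y_j$.

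\begin{Lm}\label{adjoint}
Let $\eta$ and $s_i\eta$ be blocks and let $p\in I_{s_i\eta}$. There is $p'\in I_\eta$ such that $\ev(p\,\psi_if)=\ev(p'f)$ for all $f\in\cR_\eta$. The same holds with $\pi^{\pm1}$ in place of both $s_i$ and $\psi_i$.
\end{Lm}
\begin{proof}
Recall that $\ev\cE_\l=1$ for all $\l$. The map $\pi$ shifts the sequence $\eta$ and the functions $y_j$ by one step, so the last claim follows by permuting indices cyclically.

The reflection $s_i$ changes the relative order of the pairs $(i+nk,\,i+1+nk)$ and of no other pairs of integers. Put $V'=s_i(V_{s_i\eta})$, so that $s_ip\in I(V')$. There are three cases.

If $\eta_{i+1}=t_0^{-1}\eta_i$, then $V'$ is obtained from $V_\eta$ by omitting $e_{i\to i+1}$. The definition of $\psi_i$ gives $p'=(y_{i+1}-y_i+\k)\,s_ip$, and (I2) applies.

If $\eta_{i+1}=\eta_i$, then $s_i\eta=\eta$ and $p'=(s_ip-p)/(y_i-y_{i+1})$. Since $i$ and $i+1$ are consecutive integers, the corresponding vertices of $\Gamma_\eta$ have the same successors and the same predecessors. So $V_\eta$ is stable under $GL_2$, and (I3) applies.

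In the remaining case $p'=s_ip$ and $V'\supset V_\eta$, so (I1) applies.
\end{proof}

\begin{Lm}\label{base}
Let $\eta$ be the block of $0$. If $p\in I_\eta$, then $\ev(p\,\cE_0)\in\k^{N-m}\cO$.
\end{Lm}
\begin{proof}
The graph $\Gamma_\eta=\Gamma(0^\flat)$ contains the arrows $r\to r+1$ for $r<n$, and $bl\to1$ for $1\le l\le N$. So $V_\eta$ contains the affine space $A$ of companion matrices
$$\gamma=\sum_{r<n}e_{r\to r+1}+\sum_{l=m+1}^Nz_l\,e_{bl\to1}.$$
We have $\det(1-\tau\gamma)=1-\sum_lz_l\tau^{bl}$. Hence $A$ meets $Z$ only at $z=0$.

Consider the homomorphism $\C^*\to\T$ which induces $y_r\mapsto(1-r)\k$ and $\k\mapsto\k$. It fixes each $e_{r\to r+1}$ and gives $e_{bl\to1}$ the nonzero weight $bl\k$. Thus it preserves $A$, and
$$H^*_{\C^*}(A\setminus Z)=H^*_{\C^*}(\C^{N-m}\setminus0)=F[\k]/(\k^{N-m}).$$
The image of $p$ in this ring is zero. On the other hand, it is the class of $p(0,-\k,\dots,(1-n)\k,\k)=\ev(p\,\cE_0)$.
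\end{proof}

\begin{Prop}\label{lower}
If $w(\eta)\le m$, then $\ev(L_\eta)\subset\k^{N-m}\cO$.
\end{Prop}
\begin{proof}
Let $M$ be the set of $f\in\cR$ such that $\ev(p\,f_\zeta)\in\k^{N-m}\cO$ for every block $\zeta$ and every $p\in I_\zeta$. It is an $\cO$-module, stable under the projections and the $y_j$. It is stable under $\psi_i$ and $\pi^{\pm1}$ by Lemma \ref{adjoint}, and it contains $\cE_0$ by Lemma \ref{base}. By Lemma \ref{generate}, $L\subset M$.

For $\gamma\in V_\eta$, the coefficient of $\tau^k$ in $\det(1-\tau\gamma)$ is a signed sum over the unions of disjoint cycles of $\Gamma_\eta$ with $k$ vertices. By Lemmas \ref{uncross} and \ref{graph} it vanishes for $k>b\,w(\eta)$. Therefore $V_\eta\subset Z$ and $1\in I_\eta$, which proves the claim.
\end{proof}

\section{The denominators}\label{s5}

\subsection{Macdonald polynomials}
\begin{Thm}\label{nonsym}
For any $\l\in\Z^n$, the pole of $\cE_\l$ along $\Phi_{a,b}$ has order exactly $N-w(\l^\flat)$. Consequently, $\den E_\l=\mathsf d(\l^\flat)$.
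\end{Thm}
\begin{proof}
Let $\eta$ be the block of $\l$. For $\mu\in\eta$, Lemmas \ref{order} and \ref{eval} show that $\ev E_\mu$ has valuation $N-h(\mu^\flat)$. By Lemmas \ref{hw} and \ref{graph} this is at most $N-w(\eta)$. Proposition \ref{upper} gives $\k^{N-w(\eta)}\cE_\l\in L$.

Conversely, if $\k^d\cE_\l\in L$, then $\k^d=\ev(\k^d\cE_\l)$ lies in $\k^{N-w(\eta)}\cO$ by Proposition \ref{lower}. This proves the first claim.

Multiplying by $\ev E_\l$, we find that $E_\l$ has a pole of order $h(\l^\flat)-w(\l^\flat)$. By Lemma \ref{eval} it has no poles other than the $\Phi_{a,b}$.
\end{proof}

\begin{Thm}\label{sym}
For any partition $\l$ with at most $n$ parts, $\den P_\l=\mathsf d(\l)$.
\end{Thm}
\begin{proof}
Put $\mathcal P=P_\l/\ev P_\l$ and $m=w(\l)$. By Lemma \ref{perturb}, $w(\mu^\flat)\le m$ for all $\mu\in S_n\l$, with equality for the weight $\mu$ given by $\mu_{i_r}=\l_r$. For this $\mu$, (E4) and the identity $\ev\circ T_i=t\ev$ give
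$$\mathcal P=\Bigl(\sum_{v\in S_n}t^{\ell(v)}\Bigr)^{-1}\sum_{v\in S_n}T_v\,\cE_\mu .$$
The scalar is a unit of $\cO$, because $t_0$ is transcendental. Hence $\k^{N-m}\mathcal P\in L$ by Theorem \ref{nonsym}.

Conversely, suppose that $\k^d\mathcal P\in L$. Its block components lie in $L$, and are nonzero only in blocks with $w(\eta)\le m$. Proposition \ref{lower} gives $\k^d\in\k^{N-m}\cO$. So $\mathcal P$ has a pole of order exactly $N-m$. Since $\ev P_\l$ has valuation $N-h(\l)$, the pole of $P_\l$ has order $h(\l)-w(\l)$. Lemma \ref{eval} excludes all other poles.
\end{proof}

\begin{Cor}
The coefficients of $P_\l$ are regular at a point $(q_0,t_1)\in(\C^*)^2$ if and only if $h_{a,b}(\l)=w_{a,b}(\l)$ whenever $\Phi_{a,b}(q_0,t_1)=0$. The same holds for $E_\l$, with $\l^\flat$ in place of $\l$.
\end{Cor}

By Lemma \ref{hw}, there is no pole along $\Phi_{a,b}$ when there are no hooks. This is the case if $\l_i-\l_{i+b-1}>a$ for all $i$, which recovers the regularity statement of \cite{fjmm} quoted in the Introduction.

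\subsection{Jack polynomials}
The Jack polynomials are the limits of the Macdonald polynomials for $t=q^\theta$, $q\to1$. We give the argument again for them, since the order of a pole could drop in a limit.

\begin{Thm}
The least common denominator in $\Q[\theta]$ of the nonsymmetric, respectively symmetric, Jack polynomial indexed by $\l$ is
$$\prod_{\gcd(a,b)=1}(a+b\theta)^{h_{a,b}(\nu)-w_{a,b}(\nu)},$$
where $\nu=\l^\flat$, respectively $\nu=\l$.
\end{Thm}
\begin{proof}
The facts (E1)--(E4) hold with $T_i=s_i$ and with Cherednik's differential operators, whose eigenvalues are $\bar\l_i=\l_i+(1-r_\l(i))\theta$ \cite{ks}. The evaluation is at $(1,\dots,1)$. Formula \eqref{action} holds with $t=1$ and $c_i=(z+\theta)/z$, where $z=\bar\l_{i+1}-\bar\l_i$. In $\Pi$, each $1-q^kt^j$ is replaced by $k+j\theta$.

For coprime $a,b$ take $F=\C$ and $\theta=\theta_0+\k$, where $\theta_0=-a/b$. Then $i+j\theta_0=0$ if and only if $(i,j)\in\Z(a,b)$, as in \eqref{relation}. Write $\bar\l_j=\eta_j+y_j(\l)$, and replace the condition $\eta_{j'}=t_0^{-1}\eta_j$ by $\eta_{j'}=\eta_j-\theta_0$. The blocks, the functions $y_j$, the operators $\psi_i$ and the graphs are the same as before. On each block, $c_i$ has the form used in the proof of Lemma \ref{generate}. All later proofs therefore apply unchanged.
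\end{proof}

\section{The nonreduced case}\label{s6}

\subsection{Koornwinder polynomials}
We recall the facts we need from \cite{sahi2,stok}. The affine Weyl group acts on $\Z^n$ through $s_1,\dots,s_{n-1}$, together with $s_0:\l_1\mapsto-1-\l_1$ and $s_n:\l_n\mapsto-\l_n$. For $\nu=\l^\sharp$, define $(\bar\l_j)_{j\in\Z}$ by
\begin{equation}\label{Kposition}
\bar\l_{n+\frac12-2n\nu_r}=\alpha t^{n-r},\qquad\bar\l_{j+2n}=q\bar\l_j,\qquad\bar\l_{2n+1-j}=\bar\l_j^{-1}.
\end{equation}
The polynomials $E^K_\l$ satisfy (E1) and (E2) with these eigenvalues, where $\Lambda$ now also contains the new parameters and their square roots.

Let $\ev$ be the evaluation at $x_i=(u_1t^{n-i})^{-1}$, and put $\cE_\l=E^K_\l/\ev E^K_\l$. There are operators $T_0,\dots,T_n$ on $\Lambda[x^{\pm1}]$ which generate an algebra containing multiplication by the $x_j^{\pm1}$. Here $T_0$ is a multiple of the generator called $U_n$ in \cite{sahi2} and $T_{03}$ in \cite{ion}. By Sahi's duality theorem,
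\begin{equation}\label{Kaction}
T_i\cE_\l=\tau_i\cE_\l+c_i(\l)(\cE_{s_i\l}-\cE_\l).
\end{equation}
For $0<i<n$ we have $\tau_i=t$, and $c_i$ is as before. With $\tilde u_j=u_1u_j/\alpha$, the remaining data are $\tau_0=-u_1/u_2$, $\tau_n=-u_1u_2$ and
$$c_0(\l)=\frac{(1-\tilde u_3\bar\l_1)(1-\tilde u_4\bar\l_1)}{1-q\bar\l_1^2},\qquad
c_n(\l)=\frac{(1-\alpha\bar\l_n^{-1})(1-\tilde u_2\bar\l_n^{-1})}{1-\bar\l_n^{-2}}.$$
If $s_i\l\succ\l$, the coefficient of $E^K_{s_i\l}$ in $T_iE^K_\l$ is a unit of $\Lambda$. Finally, $K_\l$ is described by (E4), with the finite Weyl group of type $C_n$ and the eigenvalues $\tau_1,\dots,\tau_n$.

\begin{Lm}\label{Keval}
Up to units and factors $1-u_1u_jq^kt^l$ with $j\in\{2,3,4\}$, we have
$$\ev E^K_\l=\Pi(\l^\sharp)/\mathsf c(\l^\sharp),\qquad \ev K_\l=P_\l(1,t,\dots,t^{n-1})/\mathsf c(\l).$$
Every irreducible factor of $\den E^K_\l$ or $\den K_\l$ is a $\Phi_{a,b}$, or has the form $1-q^kt^l\alpha^2$ with $k\ge1$.
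\end{Lm}
\begin{proof}
As in Lemma \ref{eval}, each step $\l\prec s_i\l$ multiplies the evaluation by $c_i(\l)$, up to a unit. Along a chain of such steps from $0$, the quantities $\nu_r-\nu_s$, $\nu_r+\nu_s$ ($r<s$) and $2\nu_r$ pass once through each positive integer below their final values. The differences contribute $\Pi(\nu)$. The sums contribute
$$\frac{1-q^kt^{2n-r-s+1}\alpha^2}{1-q^kt^{2n-r-s}\alpha^2}\qquad(1\le k<\nu_r+\nu_s).$$
The quantities $2\nu_r$ contribute the denominators $1-q^kt^{2n-2r}\alpha^2$ for $1\le k<2\nu_r$, the numerators $1-q^kt^{n-r}\alpha^2$ for $1\le k<\nu_r$, and factors $1-u_1u_jq^kt^l$. The factors involving $\alpha^2$ telescope to $\mathsf c(\nu)^{-1}$.

The claim about denominators follows as in Lemma \ref{eval}. The formula for $\ev K_\l$ is the evaluation theorem for Koornwinder polynomials \cite{sahi2}, in the form given by Rains \cite{rains}. In his notation, $\mathsf c(\l)=C^+_\l(t^{2n-2}\alpha^2)$.
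\end{proof}

\subsection{Their denominators}
\begin{Thm}
We have $\den E^K_\l=\mathsf d(\l^\sharp)\mathsf c(\l^\sharp)$ for $\l\in\Z^n$, and $\den K_\l=\mathsf d(\l)\mathsf c(\l)$ for partitions $\l$ with at most $n$ parts.
\end{Thm}
\begin{proof}
We treat the two kinds of irreducible factors in Lemma \ref{Keval} separately. For $\Phi_{a,b}$, substitute $t=t_0e^\k$ and keep $q,\alpha,\tilde u_2,\tilde u_3,\tilde u_4$ as independent constants. For $1-q^kt^l\alpha^2$, substitute $\alpha=\alpha_0e^\k$, where $q^kt^l\alpha_0^2=1$, and keep $q,t,\tilde u_2,\tilde u_3,\tilde u_4$ as independent constants. In each case $F$ is an algebraic closure of the field of constants.

Define the blocks by $\bar\l_j=\eta_je^{y_j(\l)}$, where $y_j(\l)\in\Z\k$. On a block, $c_i$ is an invertible power series times a function $\chi$, which is $1$, a linear form in $y,\k$, or the inverse of a linear form. Set $\psi_i=\sigma_i\chi$ in the first two cases. In the third case $s_i\eta=\eta$, and we set $\psi_i=(\sigma_i-1)\chi$. By \eqref{Kaction}, Lemma \ref{generate} holds with $\psi_0,\dots,\psi_n$ and without $\pi$. Hence Proposition \ref{upper} holds too. The scalar in the Hecke symmetrizer is now
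$$\prod_{j=1}^n(1-u_1u_2t^{j-1})\frac{1-t^j}{1-t},$$
which is a unit of $\cO$ for both substitutions.

Consider first $1-q^kt^l\alpha^2$. By Lemma \ref{Keval}, every $\ev E^K_\mu$ has valuation at most $0$. Proposition \ref{upper} gives $\cE_\l\in L$. Symmetrizing, we get $K_\l/\ev K_\l\in L$. Neither element lies in $\k L$, since its evaluation is $1$. So the poles of $E_\l^K$ and $K_\l$ have the same orders as those of their evaluations. These orders are given by $\mathsf c(\l^\sharp)$ and $\mathsf c(\l)$.

Now consider $\Phi_{a,b}$. Call $j\in\Z$ {\sl positive} for $\eta$ if $\eta_j\in\alpha q^\Z t_0^\Z$. Exactly one of $j$ and $2n+1-j$ is positive, and $y_{2n+1-j}=-y_j$. Define $\Gamma_\eta$ by the rule of Section \ref{s4} on the $n$ positive classes modulo $2n$, and use the corresponding $y_j$ as the variables of $S$. By \eqref{Kposition}, the proof of Lemma \ref{graph} gives $\Gamma_\eta\cong\Gamma(\l^\sharp)$ for $\l\in\eta$.

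We check Lemma \ref{adjoint}. If $i$ and $i+1$ are both positive, its proof is unchanged. If neither is, apply the same proof to the positive pair $2n-i$, $2n+1-i$, which $s_i$ also exchanges and which gives the same function $c_i$. In all other cases, including $i=0$ and $i=n$, we have $\psi_i=\sigma_i$. Then $s_i$ preserves the relative order of the positive integers for $\eta$, so it induces an isomorphism $\Gamma_\eta\cong\Gamma_{s_i\eta}$, and we take $p'=s_ip$.

Lemma \ref{base} holds with $y_r\mapsto(n-r)\k$, which gives the matrix units the same weights as before. So Proposition \ref{lower} holds. By Lemmas \ref{order} and \ref{Keval}, the evaluations have valuations $N-h(\l^\sharp)$ and $N-h(\l)$. The proofs of Theorems \ref{nonsym} and \ref{sym} now apply, with Lemma \ref{perturb} used for $\epsilon=1/2n$. They give the orders $h(\l^\sharp)-w(\l^\sharp)$ and $h(\l)-w(\l)$.
\end{proof}

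\end{document}
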